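\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{applemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\Funct}{\mathrm{Funct}}
\newcommand{\Des}{\mathfrak{Des}}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title{Local Theory for Functors on Path $n$-Groupoids}
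\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schreiber and Waldorf proved that 2-functors on the path 2-groupoid of a smooth manifold are equivalent to their descent data. We prove such an equivalence for the strict path $n$-groupoid, for every $n\le\infty$, every hypercover, and every strict $\omega$-groupoid as the target. The dimension of the target may exceed $n$. The smooth version, for the diffeological path $n$-groupoid and arbitrary smooth targets, holds exactly when $n\neq 1$. For weak $m$-categories as targets, descent holds exactly when $n\le 1$ or $m\le 2$, and this restriction disappears if one passes to a weak path groupoid.
\end{abstract}

\tableofcontents

\section{Introduction}

Parallel transport over paths, surfaces and higher-dimensional volumes in a smooth manifold $M$ can be described by functors
\[
F:\cP_n(M)\to T
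\]
on the path $n$-groupoid of $M$. This is a strict $n$-groupoid whose $k$-morphisms are smooth $k$-dimensional cells in $M$, taken up to \emph{thin} homotopy, that is, homotopy of rank at most $k$. Connections are local objects. One therefore wants to recover $F$ from its restriction to a cover, together with gluing data.

Schreiber and Waldorf did this for $n=1$ in \cite{SW09} and for $n=2$ in \cite{SW17}. The main theorem of \cite{SW17} identifies the 2-functors $\cP_2(M)\to T$ that factor locally through a given $i:\Gr\to T$ with their descent data. There $T$ is a 2-category and the covers are surjective submersions; smoothness conditions are added in \cite{SW13}. The proof works with generators and relations for a codescent 2-groupoid and is tied to dimension two. A theory for all $n$ is envisaged in \cite[Section 7.1]{SW09}. The idea of expressing its locality as a costack property, a higher van Kampen theorem, comes from \cite{Sch08,SSSS}. Higher path groupoids have been constructed by Faria Martins and Picken \cite{FMP} as Gray 3-groupoids, and by Kapranov \cite{Kap} as strict $n$-groupoids. We know of no descent theorem for $\cP_n$ with $n\ge3$. The van Kampen theorem of Brown and Higgins \cite{BHS} concerns ordinary colimits, while descent is governed by homotopy colimits. The theorem of Dugger and Isaksen \cite{DI} concerns homotopy colimits, but of singular complexes, which do not see thin homotopy.

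In this article we show that for every $n\le\infty$ and every hypercover $Y_\bullet\to M$ the canonical map
\begin{equation}\label{eq:intro}
\hocolim\ \cP_n(Y_\bullet)\longrightarrow \cP_n(M)
\end{equation}
is a weak equivalence of strict $\omega$-groupoids. The left-hand side is not truncated at level $n$, so the statement is stronger than that of \cite{SW17} already for $n=2$. Thinness is essential. If the top cells are taken modulo all homotopies, \eqref{eq:intro} fails for a good cover of the sphere $S^{n+1}$.

In Section \ref{sec:setup} we define path $n$-groupoids, their smooth structures, and descent data. There are two natural smooth structures. In the \emph{sheaf quotient}, two families of cells are identified if they are locally joined by a smooth family of thin homotopies. In the \emph{diffeological quotient}, which is the one used in \cite{SW11}, they are identified if they are thin homotopic for each value of the parameter.

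Section \ref{sec:rank} contains the geometry. Kapranov \cite{Kap} regards thin homotopy as an analogue of the skeletal filtration. We take this literally and filter the smooth singular complex by rank. By Sard's theorem, finitely many simplices of rank at most $k$ can be pushed smoothly into the $k$-skeleton of a cubical grid; this is an elementary relative of the Federer--Fleming deformation \cite{FF}. The main consequence is that a $k$-cycle in an open set $O\subseteq M$ which bounds a chain of rank at most $k$ in $M$ already bounds such a chain in $O$. In Bredon's terminology \cite{Bre}, this is a flabbiness property. It is the reason why \eqref{eq:intro} needs no truncation.

In Section \ref{sec:codesc} we prove \eqref{eq:intro} and its smooth versions (Theorem \ref{th:codesc}). For $n\ge 2$ we also show that the homotopy colimit is computed by an explicit codescent $\omega$-groupoid. For $n=1$ we obtain this explicit model only for open covers; \eqref{eq:intro} itself has no such restriction.

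Section \ref{sec:equiv} derives our main result (Theorem \ref{th:main}), the equivalence
\[
\Des^n(i)_M\simeq \Funct_i(\cP_n(M),T)
\]
for all $n$ and all strict $\omega$-groupoids $T$. It also holds for smooth functors, on the sheaf quotient for all $n$ and on the diffeological quotient for $n\ne1$. With a weak path groupoid in place of $\cP_n(M)$ it holds for all weak higher categories $T$. This last version is the easiest, and for $n=2$ it contains the theorem of \cite{SW17}. We then show that the two remaining restrictions are necessary. The diffeological $\cP_1$ violates codescent, and the strict $\cP_n$ violates descent for weak $m$-categories whenever $n\ge2$ and $m\ge3$.

An appendix collects what we need about crossed complexes.

\section{Path $n$-Groupoids and their Descent Data}\label{sec:setup}

Manifolds are Hausdorff, second countable and without boundary. We put $I=[0,1]$ and let $0\le n\le\infty$. Strict $\omega$-groupoids are identified with crossed complexes, see Appendix \ref{app}.

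\subsection{Branes and Families of Branes}

A smooth map $I^k\to M$ has \emph{sitting instants} if there is an $\epsilon>0$ such that, for every $j$, it does not depend on $t_j$ while $t_j$ stays in $[0,\epsilon)$ or in $(1-\epsilon,1]$. For $k\ge2$ let $J\subseteq\partial I^k$ be the union of all facets except $\{t_k=1\}$, and for $k=1$ let $J=\partial I$.

\begin{definition}
A \emph{$k$-brane} in $M$ is a smooth map $I^k\to M$ with sitting instants that is locally constant on $J$. A \emph{thin homotopy} between $k$-branes is a smooth homotopy $I^k\times I\to M$ relative to $J$, with sitting instants, which has rank at most $k$ and whose restriction to $\partial I^k\times I$ has rank at most $k-1$.
\end{definition}

The points of $M$ and the thin homotopy classes of branes form a crossed complex $\cP_\infty(M)$, under the operations familiar from relative homotopy groups. The axioms follow from Proposition \ref{prop:smoothing} below. The \emph{path $n$-groupoid} is its $n$-skeleton $\cP_n(M):=\sk_n\cP_\infty(M)$. This is the crossed complex form of the groupoids of \cite{SW09,SW11,Kap}.

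Let $d\ge0$. A \emph{$d$-family} of maps from a cube or simplex $Q$ to $M$ is a germ along $Q\times\{0\}$ of a smooth map $Q\times\R^d\to M$, $(u,s)\mapsto f_s(u)$. We call $f_0$ its \emph{central member}. Conditions on the rank or the image of a family are imposed on $f_s$ for all $s$ near $0$, and sitting instants are required uniformly in $s$. We obtain two crossed complexes and a surjection
\[
\cP^d_n(M)\to\cD^d_n(M).
\]
Both have the germs $(\R^d,0)\to M$ as objects, and classes of $d$-families of $k$-branes in degrees $1\le k\le n$. In $\cP_n^d(M)$ we divide by $d$-families of thin homotopies. In $\cD^d_n(M)$ we identify $\Sigma$ and $\Sigma'$ if $\Sigma_s$ and $\Sigma'_s$ are thin homotopic for every $s$ near $0$. For $d=0$ both are $\cP_n(M)$.

These are the stalks at $(\R^d,0)$ of two sheaves of crossed complexes on the site of manifolds: the sheaf quotient $\cP_n^{\mathrm{sh}}(M)$ and the diffeological quotient $\cP_n^{\mathrm{diff}}(M)$. Uniformity of the sitting instants does not affect the latter, since a fixed reparameterization achieves it.

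Finally, for a subset $B\subseteq M$ and $0\le k\le\infty$, let $X^d_k(B)$ be the simplicial set whose $p$-simplices are the $d$-families $\Delta^p\to M$ of rank at most $k$ with image in $B$. We call the $\infty$-groupoid presented by $X^0_n(M)$ the \emph{weak path groupoid of rank $n$}.

\subsection{Hypercovers and Costacks}

We use the word hypercover in its widest sense.

\begin{definition}
A \emph{hypercover} is an augmented simplicial manifold $\pi:Y_\bullet\to M$ that induces, for every $d$, a weak equivalence from the simplicial set of germs $(\R^d,0)\to Y_\bullet$ to the set of germs $(\R^d,0)\to M$.
\end{definition}

The \v Cech nerve $Y_p=Y^{[p+1]}$ of a surjective submersion $Y\to M$ is a hypercover, because germs lift. The pullback of a hypercover to a covering space is a hypercover.

Let $F$ be a functor from manifolds to simplicial sets, groupoids, non-negative chain complexes, or crossed complexes. We call $F$ a \emph{costack} if it preserves countable disjoint unions and $\hocolim F(Y_\bullet)\to F(M)$ is a weak equivalence for every hypercover.

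\begin{lemma}\label{lem:criterion}
Suppose that $F$ preserves countable disjoint unions, that $F(U\cup V)$ is the homotopy pushout of $F(U)\leftarrow F(U\cap V)\to F(V)$ for all open sets $U,V$, and that $F$ takes unions of increasing sequences of open sets to homotopy colimits. Then $F$ is a costack.
\end{lemma}

\begin{proof}
For every object $T$, the presheaf of derived mapping spaces $\mathrm{Map}(F(-),T)$ satisfies descent for the empty cover, for covers by two open sets, and for increasing sequences. Such a presheaf is a sheaf of spaces \cite[Theorem 5.1]{BBP}. Since manifolds have finite covering dimension, sheaves on them are hypercomplete \cite[7.2.3.6 and 7.2.1.12]{Lur}. So they are local with respect to stalkwise equivalences, such as $Y_\bullet\to M$.
\end{proof}

For a functor $F$ with values in crossed complexes we also have the \emph{codescent $\omega$-groupoid}
\[
|F(Y_\bullet)|:=\int^{[p]\in\Delta}\Pi(\Delta^p)\otimes F(Y_p),
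\]
with its projection to $F(M)$; compare \cite{SSSS}. For $F=\cP_n$ it has a generator of dimension $p+k$ for every $k$-cell of $\cP_n(Y_p)$. For a \v Cech nerve, the generators in low dimensions are the paths and bigons in $Y$, the points and paths in $Y^{[2]}$, and the points of $Y^{[3]}$, as in the codescent 2-groupoid of \cite{SW17}. No cofibrant replacement is made, so it is not automatic that this object computes the homotopy colimit.

\subsection{Local Trivializations and Descent Data}\label{sec:des}

We treat three settings at once. Each consists of a path object $P(M)$, a class of targets $T$, and a meaning of $\Funct(P(M),T)$.

\begin{enumerate}[(A)]
\item \emph{Strict targets.} Here $P=\cP_n$, the target is a strict $\omega$-groupoid, and $\Funct$ is the derived mapping space. Its points are the weak functors, that is, strict functors on a cofibrant replacement.
\item \emph{Smooth targets.} Here $P=\cP_n^{\mathrm{sh}}$, or $P=\cP_n^{\mathrm{diff}}$ with $n\ne1$. The target is a presheaf of strict $\omega$-groupoids on manifolds, for example a strict Lie $m$-groupoid. $\Funct$ is the derived mapping space after localization at the stalkwise weak equivalences. Its points are the smooth anafunctors.
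\item \emph{Weak targets.} Here $P=X^0_n$, the target is an $(\infty,m)$-category for some $m$, and $\Funct$ is the $(\infty,m)$-category of functors. In particular, transformations need not be invertible.
\end{enumerate}

For a hypercover $\pi:Y_\bullet\to M$ we define \emph{descent data} and the \emph{extraction} functor by
\[
\Des^n_\pi(T):=\holim_{[p]\in\Delta}\Funct(P(Y_p),T),\qquad
\mathrm{Ex}_\pi:\Funct(P(M),T)\to\Des^n_\pi(T),
\]
where $\mathrm{Ex}_\pi$ is given by pullback. A descent object thus consists of a functor over $Y_0$, an equivalence over $Y_1$, a 2-equivalence over $Y_2$, and so on.

Let $i:\Gr\to T$ be a morphism of targets. A functor $P(Y)\to T$ is \emph{$i$-trivializable} if it is equivalent to $i\circ\triv$ for some functor $\triv:P(Y)\to\Gr$. One may impose on $\triv$ any condition that is stable under pullback, such as the strictness required in \cite{SW17}; nothing below changes. For a surjective submersion $\pi:Y\to M$, let $\Des^n_\pi(i)\subseteq\Des^n_\pi(T)$ be the full subcategory of objects whose functor over $Y$ is $i$-trivializable. It depends only on the sieve generated by $\pi$, since the \v Cech nerve presents this sieve. These sieves are directed under refinement, and we put
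\[
\Des^n(i)_M:=\varinjlim_\pi\ \Des^n_\pi(i).
\]
Finally, $\Funct_i(P(M),T)$ is the full subcategory of functors whose pullback along some surjective submersion is $i$-trivializable.

\section{The Rank Filtration}\label{sec:rank}

We fix $d$ and write $X_k$ for $X_k^d$. In the filtration $X_0(M)\subseteq X_1(M)\subseteq\cdots$ of $X_\infty(M)$, the term $X_0(M)$ is discrete and $X_k(M)$ contains the $k$-skeleton. A finite subcomplex of $X_k(B)$ can be evaluated at every parameter $s$ near $0$, giving a map to $X_k^0(B)$. Its \emph{support} is the union of the images of its central members. Chains are normalized and have integer coefficients.

Two facts will be used repeatedly. A smooth homotopy $M\times I\to M'$ induces simplicial homotopies $X_k(M)\times\Delta^1\to X_{k+1}(M')$. And every manifold is a smooth retract of an open set $\Omega\subseteq\R^q$, so that statements which pass to retracts need only be proved for such $\Omega$. Distances in $\R^q$ refer to the maximum norm.

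\subsection{Subdivision and Smoothing}

Let $L$ be a finite ordered simplicial complex. A simplicial map $L\to X_k(B)$ is a family $f:|L|\to B$ that is smooth and of rank at most $k$ on each simplex. We call such a family \emph{piecewise smooth}, and write $\hat f:|L|\to|X_k(B)|$ for the realization of the simplicial map.

\begin{enumerate}[(S1)]
\item Subdividing or reordering $L$ does not change the homotopy class of $\hat f$. Indeed, by successive coning the prisms $\sigma\times I$, $\sigma\in L$, can be triangulated so as to extend the two triangulations at the ends. Then $f\circ\mathrm{pr}$ gives a homotopy. It preserves all conditions on rank or image that $f$ satisfies on a simplex of $L$.
\item Every map $|L|\to|X_k(B)|$ is homotopic to some $\hat f$, with $f$ piecewise smooth on a subdivision of $L$. If $\hat f\simeq\hat g$, then $f$ and $g$ are joined by a piecewise smooth homotopy in $B$ of rank at most $k$. The same holds for maps of pairs and triples. This follows by applying Kan's fibrant replacement $\mathrm{Ex}^\infty$ \cite{Kan}, which preserves inclusions. That argument gives a homotopy between $f\circ\ell$ and $g\circ\ell$, where $\ell$ is an iterated last vertex map. Since $\ell$ preserves each simplex of $L$, linear interpolation between $\ell$ and the identity removes it.
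\end{enumerate}

The first consequence is the usual small simplices theorem.

\begin{lemma}\label{lem:small}
If $B$ is the union of relatively open subsets $B'$ and $B''$, then the inclusion $X_k(B')\cup X_k(B'')\subseteq X_k(B)$ is a weak equivalence. The functor $X_k$ is a costack of simplicial sets.
\end{lemma}

\begin{proof}
By (S2), a relative homotopy class of the pair is represented by a piecewise smooth family on a disc. After fine subdivision each simplex maps into $B'$ or $B''$, so the class is trivial by (S1). We have $X_k(B')\cap X_k(B'')=X_k(B'\cap B'')$, and $X_k$ commutes with increasing open unions by compactness. Now Lemma \ref{lem:criterion} applies.
\end{proof}

A \emph{grid} in $\R^q$ is given by sets $a_j+\epsilon\Z$ of grid values, one for each coordinate. Its \emph{$k$-skeleton} is the set of points with at most $k$ coordinates that are not grid values.

\begin{lemma}\label{lem:skeleton}
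Let $B$ be relatively open in the $k$-skeleton $\Gamma$ of a grid. Then $X_k(B)=X_\infty(B)$, and taking central members is a weak equivalence $X_k(B)\to\Sing B$. Likewise, $X_\infty(M)\to\Sing M$ is a weak equivalence for every manifold $M$.
\end{lemma}

\begin{proof}
If a smooth simplex has rank greater than $k$ somewhere, then some coordinate projection of its image to $\R^{k+1}$ has interior points. The projections of $\Gamma$ have none, which gives the first claim.

An open box whose sides are shorter than the mesh meets $\Gamma$ in an empty or star-shaped set. As its centre, take a point whose $j$-th coordinate is the grid value in the $j$-th side whenever there is one. Both $X_\infty$ and $\Sing$ are contractible on star-shaped sets. Such boxes are closed under finite intersections, so Lemma \ref{lem:small} and induction give the claim for finite unions, and then for all $B$. The case $k=q$ covers open subsets of $\R^q$, and hence their retracts.
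\end{proof}

\begin{proposition}\label{prop:smoothing}
$\cP^d_\infty(M)$ is the fundamental crossed complex $\Pi X_*(M)$ of the rank filtration. That is, $\cP^d_\infty(M)_1$ is the fundamental groupoid of $X_1(M)$, and
\[
\cP^d_\infty(M)_k(x)=\pi_k(X_k(M),X_{k-1}(M),x)\qquad(k\ge2).
\]
\end{proposition}

\begin{proof}
By (S1), a family of branes has a well-defined class on the right-hand side, which is invariant under families of thin homotopies. By (S2), the resulting map would be bijective if branes and homotopies were only required to be piecewise smooth. So we have to smooth them.

Let $L$ be a triangulation of a cube. Choose a smooth partition of unity $(\rho_v)$, indexed by the vertices of $L$, such that the support of $\rho_v$ lies in the open star of $v$. Put $\theta'(u)=\sum_v\rho_v(u)\,v$. If $u$ lies in the closed simplex $\sigma$, then all $\rho_v$ with $v\notin\sigma$ vanish near $u$. Hence $\theta'$ maps a whole neighbourhood of $u$ into $\sigma$. It follows that $f\circ\theta'$ is smooth whenever $f$ is piecewise smooth on $L$.

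Let $\beta:I\to I$ be smooth, equal to $0$ near $0$ and to $1$ near $1$, and put $\theta=\theta'\circ(\beta\times\dots\times\beta)$. Then $f\circ\theta$ has sitting instants. Since $\theta$ preserves the faces of the cube, $f\circ\theta$ obeys the same rank bounds as $f$ on each face.

Interpolating linearly from $\id$ to $\theta'$, and then from $\id$ to $\beta$, gives a piecewise smooth homotopy from $f$ to $f\circ\theta$ with these rank bounds. This proves surjectivity. For injectivity, let $h$ be a piecewise smooth thin homotopy between families of branes $\Sigma^0$ and $\Sigma^1$. Then $h\circ\theta$ is a thin homotopy between the families $\Sigma^j\circ\theta_j$, where $\theta_j$ is the restriction of $\theta$ to $I^k\times\{j\}$. Finally,
\[
(u,t)\mapsto\Sigma^j\big((1-\beta(t))u+\beta(t)\theta_j(u)\big)
\]
is a thin homotopy from $\Sigma^j$ to $\Sigma^j\circ\theta_j$.
\end{proof}

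In the globular description of $\cP_n(M)$, a thin homotopy may move $J$, though not the corners. This gives the same relation on branes, since a relative homotopy class depends only on the map of triples defined on $(I^k,\partial I^k,0)$, up to homotopy.

\subsection{Compression into a Skeleton}

\begin{lemma}\label{lem:stair}
Let $S\subseteq\R^q$ be a finite union of images of smooth simplices of rank at most $k$, and let $\epsilon>0$. There are a grid with $k$-skeleton $\Gamma$ and a smooth map $\phi:\R^q\to\R^q$ that moves points by at most $\epsilon$ and sends a neighbourhood of $S$ into $\Gamma$.
\end{lemma}

\begin{proof}
The composite of one of the simplices with a coordinate projection to $\R^{k+1}$ has only critical points. By Sard's theorem, all these projections of $S$ are null sets. Hence, for almost every $b\in\R^q$, each $x\in S$ has at most $k$ coordinates $x_j\in b_j+\epsilon\Z$. Fix such a $b$. By compactness there is an $\eta\in(0,\epsilon/2)$ such that each $x$ near $S$ has at most $k$ coordinates $x_j$ within distance $\eta$ of $b_j+\epsilon\Z$.

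Take the grid values $b_j+\epsilon/2+\epsilon\Z$. Let $\lambda_j:\R\to\R$ be a smooth non-decreasing function that rounds to the nearest grid value outside the $\eta$-neighbourhood of $b_j+\epsilon\Z$. Then $\phi=\lambda_1\times\dots\times\lambda_q$ has the required properties.
\end{proof}

If $B'\subseteq B$ are relatively open in a $k$-skeleton, then $(B,B')$ is exhausted by pairs of finite complexes of dimension at most $k$, made of cells of dyadic refinements of the grid. Thus
\begin{equation}\label{eq:dim}
H_j(B,B')=0\qquad\text{for }j>k.
\end{equation}

\begin{lemma}\label{lem:vanish}
For $j>k$ the map $H_j(X_k(M))\to H_j(X_{k+1}(M))$ is zero.
\end{lemma}

\begin{proof}
We may assume $M=\Omega\subseteq\R^q$. Apply Lemma \ref{lem:stair} to the support of a cycle $z$. For small $\epsilon$, the linear homotopy from $\id$ to $\phi$ keeps a neighbourhood of the support inside $\Omega$. So $z$ is homologous to $\phi_*z$ in $X_{k+1}(\Omega)$. The cycle $\phi_*z$ lies in $X_k(\Gamma\cap\Omega)$, and it bounds there by Lemma \ref{lem:skeleton} and \eqref{eq:dim}.
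\end{proof}

We also need to compress only away from a given open set. For a smooth function $\chi:\R^q\to I$ put
\[
\phi_\chi:=\id+\chi\cdot(\phi-\id).
\]
Let $O\subseteq\Omega\subseteq\R^q$ be open, let $S\subseteq\Omega$, and suppose that $\chi=1$ outside a compact subset of $O$. Let $A$ be the closed $\epsilon$-neighbourhood of that compact set. For small $\epsilon$ we have $A\subseteq O$, and $\phi_\chi$ sends a neighbourhood of $S$ into
\begin{equation}\label{eq:Z}
Z:=(A\cup\Gamma)\cap\Omega.
\end{equation}
The relatively open sets $Z\cap O$ and $B:=Z\setminus A$ cover $Z$, and $B$ is open in $\Gamma$. By Lemmata \ref{lem:small} and \ref{lem:skeleton},
\begin{equation}\label{eq:excision}
H_j\big(X_k(Z),X_k(Z\cap O)\big)\cong H_j\big(X^0_k(Z),X^0_k(Z\cap O)\big)\cong H_j(B,B\cap O),
\end{equation}
where the first isomorphism takes central members.

\begin{lemma}\label{lem:inj}
Let $O\subseteq M$ be open.
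\begin{enumerate}[(a)]
\item The map $H_k(X_k(O))\to H_k(X_k(M))$ is injective for every $k<\infty$.
\item The functor $\cP^d_1(O)\to\cP^d_1(M)$ is faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r:\Omega\to M$ is a retraction, then $O$ is a retract of the open set $r^{-1}(O)\subseteq\R^q$. So it suffices to treat $M=\R^q$.

(a) Let $z$ be a $k$-cycle in $X_k(O)$ with $z=\partial y$ in $X_k(\R^q)$. Choose $\chi$ equal to $0$ near the support of $z$ and to $1$ outside a compact subset of $O$. Apply Lemma \ref{lem:stair} to the support of $y$. Then $z=\partial(\phi_\chi)_*y$ in $X_k(Z)$, with $Z$ as in \eqref{eq:Z} for $\Omega=\R^q$. The group \eqref{eq:excision} vanishes for $j=k+1$ by \eqref{eq:dim}. Hence $z$ bounds in $X_k(Z\cap O)$.

(b) In the same way, a loop in $X_1(O)$ that is null-homotopic in $X_1(\R^q)$ lies in $X_1(Z\cap O)$ and is null-homotopic in $X_1(Z)$. The space $X_1(Z)$ is the homotopy pushout of
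\[
X_1(Z\cap O)\leftarrow X_1(B\cap O)\to X_1(B).
\]
By Lemma \ref{lem:skeleton}, the right-hand map is equivalent to a directed union of inclusions of finite graphs. Attaching vertices and edges to a space is injective on fundamental groups, and fundamental groups commute with directed unions. So the loop is null-homotopic in $X_1(Z\cap O)$.
\end{proof}

Recall from Appendix \ref{app} the chain complex $\ab C$ of a crossed complex $C$. By Proposition \ref{prop:smoothing}, $\ab\cP^d_n(M)$ is $H_k(X_k(M),X_{k-1}(M))$ in degrees $k\le n$ and zero above. Comparing the skeletal filtration of $X_n(M)$ with its rank filtration gives natural maps
\begin{equation}\label{eq:comp}
\Pi X_n(M)\to\cP^d_n(M)\qquad\text{and}\qquad C_*(X_n(M))\to\ab\cP^d_n(M).
\end{equation}

\begin{proposition}\label{prop:ab}
For finite $k\le n$, the group of $k$-cycles of $\ab\cP^d_n(M)$ is $H_k(X_k(M))$, and the second map in \eqref{eq:comp} is an isomorphism on $H_k$. The functor $\ab\cP^d_n$ is a costack of chain complexes.
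\end{proposition}

\begin{proof}
By Lemma \ref{lem:vanish}, all maps $H_k(X_k)\to H_k(X_k,X_{k-1})$ are injective. So the $k$-cycles form the kernel of $H_k(X_k,X_{k-1})\to H_{k-1}(X_{k-1})$, and this kernel is $H_k(X_k)$. For $k=n$ there are no boundaries. For $k<n$ the quotient by the boundaries is $H_k(X_{k+1})=H_k(X_n)$. This proves the first two claims, and also the compatibility with increasing unions.

Let $M=U\cup V$, and let $Q$ be the mapping cone of
\[
\ab\cP_n^d(U\cap V)\to\ab\cP_n^d(U)\oplus\ab\cP_n^d(V).
\]
By Lemma \ref{lem:small} and the five lemma, $Q\to\ab\cP^d_n(M)$ is an isomorphism on $H_k$ for $k\le n$. If $n$ is finite, then $Q$ vanishes above degree $n+1$, and $H_{n+1}(Q)$ is the kernel of
\[
H_n(X_n(U\cap V))\to H_n(X_n(U))\oplus H_n(X_n(V)).
\]
This kernel is zero by Lemma \ref{lem:inj}. Now apply Lemma \ref{lem:criterion}.
\end{proof}

\subsection{Pointwise Trivial Families}

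This subsection is only needed for the diffeological quotient. We call a homotopy or homology class \emph{pointwise trivial} if its evaluation at every $s$ near $0$ is trivial. Let
\[
\cK_k(x)\subseteq\cP^d_\infty(M)_k(x)\qquad\text{and}\qquad E_k(M)\subseteq H_k(X_k(M))
\]
be the subgroups of pointwise trivial classes; for $k=1$ the former consists of loops at $x$. Then $\cD^d_\infty(M)$ is the quotient of $\cP^d_\infty(M)$ by $\cK$. By Lemma \ref{lem:inj} for $d=0$, a class in $H_k(X_k(O))$ that is pointwise trivial in a larger open set is already pointwise trivial in $O$.

\begin{lemma}\label{lem:split}
Let $k\ge1$. The functor $E_k$ commutes with increasing open unions. For an open cover $M=U\cup V$, the sequence
\[
0\to E_k(U\cap V)\to E_k(U)\oplus E_k(V)\to E_k(M)\to0
\]
is exact.
\end{lemma}

\begin{proof}
Everything except surjectivity follows from the preceding remark, Lemma \ref{lem:inj}, and the Mayer--Vietoris sequence of $X_k$. For surjectivity we may assume $M=\Omega\subseteq\R^q$.

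Let the cycle $z$ represent a class in $E_k(\Omega)$. The part of its support outside $V$ is a compact subset of $U$. Choose $\chi$ equal to $0$ on an open neighbourhood $U'$ of this set, and equal to $1$ outside a compact subset of $U$. By Lemma \ref{lem:small} we may assume $z=z'+z''$, with chains $z'$ in $U'$ and $z''$ in $V$. The central member of $z$ bounds a chain $y$ in $X^0_k(\Omega)$. Apply Lemma \ref{lem:stair} to the supports of $z$ and $y$, with $\epsilon$ so small that \eqref{eq:Z} applies with $O=U$ and that $\psi:=\phi_\chi$ keeps the support of $z''$ inside $V$.

The cycle $\psi_*z$ lies in $X_k(Z)$, and its central member bounds $\psi_*y$ in $X_k^0(Z)$. By \eqref{eq:excision}, its class in $H_k(X_k(Z),X_k(Z\cap U))$ is zero. So $[\psi_*z]$ comes from a class $u\in H_k(X_k(U))$. The cycle $z-\psi_*z=z''-\psi_*z''$ defines a class $v\in H_k(X_k(V))$, and $[z]=u+v$ in $\Omega$. Since $\psi$ is defined on all of $\R^q$, both $z$ and $\psi_*z$ are pointwise trivial in $\R^q$. Hence so are $u$ and $v$, and therefore $u\in E_k(U)$ and $v\in E_k(V)$.
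\end{proof}

\begin{lemma}\label{lem:loops}
We have $\cK_1(x)=\delta\cK_2(x)$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear. For the other one we may assume $M=\Omega\subseteq\R^q$. Let $\gamma$ be a pointwise trivial family of loops, and let $S$ be the image of a thin null-homotopy of $\gamma_0$. Choose $\chi$ with compact support in $\Omega$ and equal to $1$ near $S$. Apply Lemma \ref{lem:stair} with $k=1$ and with $\epsilon$ so small that all maps $\psi_t:=\phi_{t\chi}$, $t\in I$, preserve $\Omega$.

The loop $\psi_1\gamma$ lies in $X_1(\Gamma\cap\Omega)$, and its central member is null-homotopic in $\Gamma\cap\Omega$. By Lemma \ref{lem:skeleton} it is null-homotopic in $X_1(\Omega)$. The square $(u,t)\mapsto\psi_t(\gamma(u))$, suitably oriented, defines a class $b\in\pi_2(X_2,X_1,x)$. Its boundary is the product of $[\gamma]$ with a conjugate of $[\psi_1\gamma]^{-1}$, so $\delta b=[\gamma]$.

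For a fixed $s$, apply $\psi_t$ to a thin null-homotopy of $\gamma_s$. This gives a homotopy of squares of rank at most two, and of rank at most one on their boundaries. It leads from the square representing $b_s$ to the square $(u,t)\mapsto\psi_t(x_s)$, which has rank at most one. Hence $b\in\cK_2(x)$.
\end{proof}

Let $R_k(M)\subseteq H_k(X_k(M),X_{k-1}(M))$ be the subgroup generated by the images of all $\cK_k(x)$, and put $R_0=0$. The presentation of $\ab$ shows that
\begin{equation}\label{eq:abD}
\ab\cD^d_n(M)=\ab\cP^d_n(M)/R_{\le n}(M).
\end{equation}

\begin{proposition}\label{prop:abD}
The complex $R_*(M)$ is acyclic, and for $k\ge2$ its group of $k$-cycles is $E_k(M)$. For $n\ge2$ the functor $\ab\cD^d_n$ is a costack.
\end{proposition}

\begin{proof}
Lemma \ref{lem:loops} gives $R_1=\partial R_2$. Let $k\ge2$. A cycle in $R_k$ lies in $E_k$, by Proposition \ref{prop:ab} applied for $d$ and for $0$. It remains to show $E_k(M)\subseteq\partial R_{k+1}(M)$. By Lemma \ref{lem:split}, $E_k(M)$ is generated by classes coming from coordinate balls, so we may assume $M=\R^q$.

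Let $h$ be the chain homotopy given by the linear contraction of $\R^q$. It raises the rank by at most one and satisfies $\partial h+h\partial=\id$ in positive degrees. If $[z]\in E_k$, then $z=\partial hz$. For each $s$ near $0$ we have $z_s=\partial y$ for some chain $y$ of rank at most $k$, and so $hz_s=y-\partial hy$. Thus the class of $hz$ in $H_{k+1}(X_{k+1},X_k)$ is pointwise trivial. Since $k+1\ge3$ and $\R^q$ is simply connected, this group equals $\cP_\infty^d(\R^q)_{k+1}(x)$, and likewise for $d=0$. Hence $[hz]\in R_{k+1}$.

For $n=\infty$ the last claim now follows from \eqref{eq:abD} and Proposition \ref{prop:ab}. For finite $n\ge2$, the inclusion of $E_n$, placed in degree $n$, into $R_{\le n}$ is a quasi-isomorphism. So $R_{\le n}$ is a costack by Lemmata \ref{lem:split} and \ref{lem:criterion}, and \eqref{eq:abD} is the homotopy cofibre of a map of costacks.
\end{proof}

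\section{Codescent}\label{sec:codesc}

We now pass from chain complexes back to crossed complexes.

\subsection{Reduction to Homology}

A 1-connected crossed complex $C$ is called \emph{homological} if the canonical map from the kernel of $\delta:C_2(x)\to C_1(x)$ to the group of 2-cycles of $\ab C$ is bijective. In that case $\pi_kC=H_k(\ab C)$ for all $k\ge2$, see Appendix \ref{app}. We write $\HH$ for the left derived functor of $\ab$, and $\N$ for the nerve.

\begin{proposition}\label{prop:reduction}
Let $F$ be a functor from manifolds to crossed complexes that preserves countable disjoint unions. Assume:
\begin{enumerate}[(a)]
\item $\Pi_1F(M)$ is naturally equivalent to the fundamental groupoid of $M$.
\item If $\tilde M\to M$ is a principal bundle with countable discrete group $G$, then $G$ acts freely on the objects of $F(\tilde M)$, and $F(\tilde M)/G=F(M)$.
\item $F(M)$ is homological if $M$ is 1-connected.
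\item $\ab F$ and $\ab\sk_2F$ are costacks.
\end{enumerate}
Then, for every hypercover $Y_\bullet\to M$, both maps
\[
\hocolim F(Y_\bullet)\to F(M)\qquad\text{and}\qquad|F(Y_\bullet)|\to F(M)
\]
are weak equivalences.
\end{proposition}

\begin{proof}
We may treat the components of $M$ separately. For connected $M$, let $\tilde M$ be the universal cover and $G$ its deck group. We denote homotopy orbits by $(-)_{hG}$. By (b) and Lemma \ref{lem:orbits}, $F(M)\simeq F(\tilde M)_{hG}$. By (d), applied to the \v Cech nerve $\tilde M\times G^\bullet$, the same formula holds for $\ab F$ and for $\ab\sk_2F$.

\emph{Step 1: $\HH F$ is a costack.} The map $\HH F(\tilde M)\to\ab F(\tilde M)$ is a quasi-isomorphism, because $F(\tilde M)$ and its free resolution are both homological, by (c) and Lemma \ref{lem:homological}. Taking homotopy orbits shows that $\HH F(M)\to\ab F(M)$ is a quasi-isomorphism. Now use (d).

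\emph{Step 2: for every manifold $M$ the map}
\begin{equation}\label{eq:step2}
H_2(\N\sk_1F(M))\to H_2(\N\sk_2F(M))
\end{equation}
\emph{is zero.} The counit of the adjunction between $\Pi$ and $\N$ gives a chain map
\[
\kappa_M:C_*(\N\sk_2F(M))\to\ab\sk_2F(M).
\]
By (c) and the Hurewicz theorem, $\kappa_{\tilde M}$ is an isomorphism on $H_0$, $H_1$ and $H_2$. Its target vanishes above degree two, so its cone has no homology in degrees at most three. Homotopy orbits preserve this property. Hence $\kappa_M$ is injective on $H_2$. The composite of \eqref{eq:step2} with $\kappa_M$ factors through $H_2(\ab\sk_1F(M))=0$, which proves the claim.

\emph{Step 3: reduction to the universal cover.} Put $\tilde Y_\bullet=Y_\bullet\times_M\tilde M$. Homotopy colimits commute with homotopy orbits. The construction $|-|$ commutes with quotients, and $G$ acts freely on the objects of $|F(\tilde Y_\bullet)|$. By (b) and Lemma \ref{lem:orbits}, the two maps in the statement are thus the homotopy orbits of the corresponding maps for $\tilde Y_\bullet\to\tilde M$. So we may assume that $M$ is 1-connected.

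\emph{Step 4: the 1-connected case.} The fundamental groupoid of manifolds is a costack of groupoids, by Lemmata \ref{lem:small} and \ref{lem:skeleton}. Together with (a) and Lemma \ref{lem:real}, this shows that $\hocolim F(Y_\bullet)$ and $C:=|F(Y_\bullet)|$ are 1-connected. The functor $\HH$ preserves homotopy colimits and computes the higher homotopy groups of 1-connected crossed complexes. So the first map is a weak equivalence by Step 1.

By Lemma \ref{lem:real}, $\N\sk_1C$ arises from $\N\sk_1F(Y_0)$, up to homotopy, by attaching edges. The two spaces therefore have the same $H_2$. By Step 2 for $Y_0$, the map $H_2(\N\sk_1C)\to H_2(\N\sk_2C)$ is zero, and so $C$ is homological by Lemma \ref{lem:homological}. Finally, $\ab C\to\ab F(M)$ is a quasi-isomorphism by Lemma \ref{lem:real} and (d). Hence the second map is a weak equivalence.
\end{proof}

\subsection{Codescent for Path $n$-Groupoids}

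Rank one needs a separate argument, which gives a stronger conclusion.

\begin{lemma}\label{lem:one}
For $n\le1$ the functor $\N\cP^d_n$ is a costack of simplicial sets.
\end{lemma}

\begin{proof}
For $n=0$ this functor is $X_0$. For $n=1$, Lemma \ref{lem:small} shows that $\cP_1^d=\Pi_1X_1$ is a costack of groupoids. By Lemma \ref{lem:inj}, the two maps
\[
\N\cP_1^d(U)\leftarrow\N\cP_1^d(U\cap V)\to\N\cP^d_1(V)
\]
are injective on all fundamental groups. A homotopy pushout of aspherical spaces along such maps is aspherical \cite[Theorem 1B.11]{Hat}. It is therefore $\N\cP_1^d(U\cup V)$. Increasing unions are preserved as well, so Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{theorem}\label{th:codesc}
Let $d\ge0$ and $0\le n\le\infty$. Let $F=\cP^d_n$, or $F=\cD^d_n$ with $n\neq1$. For every hypercover $Y_\bullet\to M$, the map
\[
\hocolim F(Y_\bullet)\to F(M)
\]
is a weak equivalence of strict $\omega$-groupoids. The projection $|F(Y_\bullet)|\to F(M)$ is a weak equivalence too, provided that $n\ne1$ or that $Y_\bullet$ is the \v Cech nerve of a countable open cover.
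\end{theorem}

\begin{proof}
Let first $n\ge2$. We check the hypotheses of Proposition \ref{prop:reduction}.

(a) We have $\Pi_1\cP^d_n=\Pi_1X_2=\Pi_1X_\infty$, so Lemma \ref{lem:skeleton} applies. By Lemma \ref{lem:loops}, $\Pi_1\cD^d_n=\Pi_1\cP^d_n$.

(b) Families of cubes lift uniquely along a covering once a corner is lifted. Lifting preserves ranks and sitting instants. This applies to branes, to families of thin homotopies, and to single thin homotopies.

(c) For $\cP^d_n$ this follows from Lemmata \ref{lem:vanish} and \ref{lem:homological}. Both the kernel of $\delta$ in degree two and the group of 2-cycles are identified with $H_2(X_2(M))$, compatibly with evaluation. Since $\cK_1=\delta\cK_2$, the kernel of $\delta$ in $\cP_n^d$ maps onto the one in $\cD_n^d$, and the kernel of this map is $E_2(M)$. By Proposition \ref{prop:abD}, the 2-cycles of $\ab\cP_n^d$ map onto those of $\ab\cD_n^d$, again with kernel $E_2(M)$. So $\cD_n^d(M)$ is homological.

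(d) This is Propositions \ref{prop:ab} and \ref{prop:abD}, for $n$ and for $2$.

For $n\le1$, apply $\Pi$ to Lemma \ref{lem:one}. This gives the first claim, because $\Pi$ preserves homotopy colimits and $\Pi\N\mathcal{G}\to\mathcal{G}$ is a weak equivalence for every groupoid $\mathcal{G}$. For $n=0$ we have $\cD_0^d=\cP_0^d$, and $|F(Y_\bullet)|$ is $\Pi$ of the simplicial set of germs. So the second claim holds by the definition of a hypercover.

It remains to treat $|F(Y_\bullet)|$ for $n=1$ and an open cover of a connected manifold $M$. Let $D(p)$ be the pullback to $F(Y_p)$ of the universal covering groupoid of $F(M)$. Its vertex groups are trivial by Lemma \ref{lem:inj}, and so $C_*(\N D(p))\to\ab D(p)$ is a quasi-isomorphism. The space $\hocolim\N D(\bullet)$ is contractible by Lemma \ref{lem:one}. By Lemmata \ref{lem:real} and \ref{lem:homological}, $|D|$ is 1-connected and homological, and $\ab|D|$ has the homology of a point. Hence $|D|$ is weakly contractible. Dividing by the deck group and using Lemma \ref{lem:orbits} finishes the proof.
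\end{proof}

The class of covers cannot be enlarged: the statement for $n=0$ and all $d$ already forces $Y_\bullet\to M$ to be a hypercover. We also record how the strict and the weak path groupoids are related.

\begin{proposition}\label{prop:compare}
The map $\Pi X_n^0(M)\to\cP_n(M)$ is bijective on $\pi_k$ for all $k\le n$. In particular, $\cP_\infty(M)\simeq\Pi\Sing M$, and for $n\ge2$ the spaces $X^0_n(M)$ and $\N\cP_n(M)$ have the same 2-type.
\end{proposition}

\begin{proof}
For $k\le1$ this follows from Proposition \ref{prop:smoothing}. For $k\ge2$ we may pass to the universal cover of a component of $M$. Then both crossed complexes are homological, and Proposition \ref{prop:ab} applies. The last claim follows from the Hurewicz theorem in degree two.
\end{proof}

\section{Equivalence of Local and Global Data}\label{sec:equiv}

\subsection{The Main Theorem}

\begin{theorem}\label{th:main}
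Let $M$ be a smooth manifold and $0\le n\le\infty$. In each of the settings (A), (B) and (C) of Section \ref{sec:des}, the following holds for every target $T$.
\begin{enumerate}[(i)]
\item For every hypercover $\pi$, extraction is an equivalence
\[
\mathrm{Ex}_\pi:\Funct(P(M),T)\to\Des^n_\pi(T).
\]
\item For every $i:\Gr\to T$, it induces an equivalence
\[
\Des^n(i)_M\simeq\Funct_i(P(M),T).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In each setting, $\Funct(-,T)$ turns homotopy colimits into homotopy limits. So (i) follows once $\hocolim P(Y_\bullet)\to P(M)$ is known to be an equivalence. In (A) this is Theorem \ref{th:codesc} for $d=0$. In (B) it is the same theorem for all $d$, because stalks commute with homotopy colimits. In (C) it is Lemma \ref{lem:small}.

For a surjective submersion $\pi$, the equivalence (i) identifies $\Des^n_\pi(i)$ with the full subcategory of functors whose pullback along $\pi$ is $i$-trivializable. These identifications are compatible with refinement. The direct limit of these full subcategories is their union, which is $\Funct_i(P(M),T)$.
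\end{proof}

If $T$ is a weak $m$-category, then $\Funct(X,T)$ depends only on the $m$-type of the space $X$. For a 2-category $T$, Proposition \ref{prop:compare} therefore allows us to replace $X_2^0(M)$ by $\cP_2(M)$ in setting (C). The homotopy limit then unwinds to the descent data of \cite{SW17}, and (ii) becomes the main theorem of that article.

\subsection{The Excluded Cases}

Setting (C) uses the weak path groupoid, and setting (B) omits $\cP_1^{\mathrm{diff}}$. Neither restriction can be dropped. The first example rests on the well-known fact that strict groupoids do not model the 3-type of the 2-sphere \cite{Sim}.

\begin{proposition}
The assignment $M\mapsto\Funct(\N\cP_n(M),T)$ satisfies descent for all hypercovers and all weak $m$-categories $T$ if and only if $n\le1$ or $m\le2$.
\end{proposition}

\begin{proof}
For $n\le1$ use Lemma \ref{lem:one}. For $n\ge2$ and $m\le2$ use Proposition \ref{prop:compare} and Theorem \ref{th:main}.

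Let $n\ge2$ and $m\ge3$. For a surface $Y$ we have $X^0_2(Y)=X^0_\infty(Y)$, and hence $\cP_n(Y)=\cP_\infty(Y)\simeq\Pi\Sing Y$. It follows that $\N\cP_n(S^2)$ is a $K(\Z,2)$, while $\hocolim\N\cP_n(Y_\bullet)\simeq S^2$ for the \v Cech nerve of a good cover of $S^2$. Let $T$ be the 3-type of $S^2$. The canonical map $S^2\to T$ is a descent object. It is non-zero on $\pi_3$, so it does not factor through $K(\Z,2)$.
\end{proof}

\begin{proposition}
There is an open cover of $\R^2$ for which the map
\[
\hocolim\cP_1^{\mathrm{diff}}(Y_\bullet)\to\cP_1^{\mathrm{diff}}(\R^2)
\]
is not a stalkwise weak equivalence. Hence $\cP_n^{\mathrm{diff}}$ satisfies descent for all smooth targets if and only if $n\ne1$.
\end{proposition}

\begin{proof}
Let $U=\{x_1>-1\}$, $V=\{x_1<1\}$ and $W=U\cap V$. We look at the stalk with $d=1$. The groupoids $\cD^1_1(U)$, $\cD^1_1(V)$ and $\cD^1_1(W)$ are connected. Let $G_U$, $G_V$ and $G_W$ be their vertex groups at the origin. By Lemma \ref{lem:inj} for $d=0$, the group $G_W$ injects into $G_U$ and $G_V$. The homotopy colimit over the \v Cech nerve is the homotopy pushout, and its fundamental group is the amalgam $G_U*_{G_W}G_V$.

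Choose a smooth function $r$ with $r(s)=0$ for $s\le0$ and $r(s)>0$ for $s>0$. Let $a_s$ be the loop that runs along the axis from the origin to $(2,0)$, goes once around the circle of radius $r(s)$ with centre $(2+r(s),0)$, and returns along the axis. Put $b_s=-a_{-s}$. These families define elements $a\in G_U$ and $b\in G_V$.

Integrals of 1-forms are invariant under thin homotopy. A 1-form that vanishes on $W$ and equals $x_1\,dx_2$ near $(2,0)$ has non-zero integral over $a_s$ for small $s>0$. So $a\notin G_W$, and likewise $b\notin G_W$. The commutator $aba^{-1}b^{-1}$ is then a reduced word, and is non-trivial in the amalgam. On the other hand, for each $s$ one of the loops $a_s$ and $b_s$ is thin homotopic to the constant loop. Hence the commutator is trivial in $\cD^1_1(\R^2)$.

The last claim follows from Theorem \ref{th:main} and the Yoneda lemma.
\end{proof}

This does not conflict with the smooth descent theorem of \cite{SW09}. The commutator is trivial for each value of $s$, so no functor to a Lie groupoid can detect it.

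\appendix

\section{Basic Facts on Crossed Complexes}\label{app}

Our general reference is \cite{BHS}. A crossed complex $C$ consists of a groupoid $C_1$ with object set $C_0$, groups $C_k(x)$ for $k\ge2$ and $x\in C_0$ on which $C_1$ acts, and equivariant boundary maps $\delta$ with $\delta\delta=1$. In degree two this is required to be a crossed module. For $k\ge3$ the groups are abelian and $\delta C_2$ acts trivially. Crossed complexes are equivalent to strict $\omega$-groupoids \cite{BH81}. The skeleton $\sk_nC$ discards the degrees above $n$. We put $\Pi_1C=C_1/\delta C_2$, and $\pi_k(C,x)=\ker\delta/\mathrm{im}\,\delta$ in degrees $k\ge2$.

Call a filtration $W_0\subseteq W_1\subseteq\cdots$ of a simplicial set \emph{full} if $W_0$ is discrete and $W_k$ contains the $k$-skeleton. Its fundamental crossed complex $\Pi W_*$ consists of the fundamental groupoid of $W_1$ and the groups $\pi_k(W_k,W_{k-1},x)$. For the skeletal filtration of $X$ we write $\Pi X$. We use the following known results.

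\begin{enumerate}[(1)]
\item Crossed complexes form a cofibrantly generated model category, whose weak equivalences are the maps inducing bijections on all $\pi_k$ \cite{BG,AM}. The fibrations are the maps that lift arrows with prescribed source and are surjective on all $C_k(x)$, $k\ge2$. Cofibrant replacements can be chosen free; in particular, their groupoid $C_1$ is free. The functor $\Pi_1$ preserves homotopy colimits.
\item The functor $X\mapsto\Pi X$ is left Quillen, with right adjoint the nerve $\N$. The space $\N C$ has the same homotopy groups as $C$. For connected $X$ and $k\ge2$ we have $\pi_k\Pi X=H_k(\tilde X)$, and the unit $X\to\N\Pi X$ induces the Hurewicz map. The filtration of $\N C$ by the $\N\sk_kC$ is full, and its fundamental crossed complex is $C$. See \cite{BH91}.
\item There is a closed monoidal product $\otimes$ with $\Pi_1(C\otimes D)=\Pi_1C\times\Pi_1D$. The groupoid $(C\otimes D)_1$ is the pushout of $C_1\times D_0\leftarrow C_0\times D_0\to C_0\times D_1$. See \cite{BHS}.
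\end{enumerate}

The chain complex $\ab C$ has $\Z[C_0]$ in degree zero. In degree $k\ge1$ it is the abelian group generated by the elements of $C_k$, where composition becomes addition and, for $k\ge2$, the action of $C_1$ is made trivial. It is the complex of coinvariants of the chain complex with operators of \cite{BH90}, and it preserves colimits and tensor products. For a full filtration, the relative Hurewicz theorem gives
\[
(\ab\Pi W_*)_k=H_k(W_k,W_{k-1}).
\]
The right adjoint of $\ab$ regards a chain complex $A$ as a crossed complex with object set $A_0$ and trivial action. It preserves fibrations and weak equivalences. So $\ab$ has a left derived functor $\HH$, which preserves homotopy colimits.

If $C$ is 1-connected, then $H_0(\ab C)=\Z$, $H_1(\ab C)=0$, and $C_k(x)=(\ab C)_k$ for $k\ge3$. Thus $\pi_kC=H_k(\ab C)$ for all $k\ge2$ as soon as $C$ is homological. For free crossed complexes the next lemma goes back to J.\,H.\,C.~Whitehead.

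\begin{applemma}\label{lem:homological}
Let $W_*$ be a full filtration such that $C=\Pi W_*$ is 1-connected. If $H_2(W_1)\to H_2(W_2)$ is zero, then $C$ is homological. In particular, a 1-connected crossed complex $C$ is homological if $H_2(\N\sk_1C)\to H_2(\N\sk_2C)$ is zero, for instance if $C_1$ is free.
\end{applemma}

\begin{proof}
The space $W_2$ is 1-connected, so $\pi_2(W_2)=H_2(W_2)$. The kernel of $\delta$ in degree two is the cokernel of $\pi_2(W_1)\to\pi_2(W_2)$. Since $H_1(W_1)\to H_1(W_1,W_0)$ is injective, the group of 2-cycles of $\ab C$ is the cokernel of $H_2(W_1)\to H_2(W_2)$. Both maps vanish by assumption. For the last statement take $W_k=\N\sk_kC$.
\end{proof}

It follows that $\pi_kC=H_k(\HH C)$ for every 1-connected $C$ and all $k\ge2$.

\begin{applemma}\label{lem:orbits}
Let a discrete group $G$ act on a crossed complex $C$, freely on its objects. Then $\N C\to\N(C/G)$ is a principal $G$-bundle, and $C_{hG}\to C/G$ is a weak equivalence.
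\end{applemma}

\begin{proof}
The quotient is formed degreewise, and the projection $C\to C/G$ is bijective on arrows with a given source and on all groups $C_k(x)$, $k\ge2$. This gives the first claim. Consequently, taking quotients preserves equivariant weak equivalences between such crossed complexes. Apply this to a cofibrant replacement $C'\to C$ in the projective model structure on $G$-objects. The action on the objects of $C'$ is again free, and $C'/G=C_{hG}$.
\end{proof}

\begin{applemma}\label{lem:real}
Let $p\mapsto D(p)$ be a simplicial crossed complex, and put $|D|=\int^{[p]}\Pi(\Delta^p)\otimes D(p)$. Then
\[
\Pi_1|D|\simeq\hocolim\Pi_1D(\bullet)\qquad\text{and}\qquad\ab|D|\simeq\hocolim\ab D(\bullet).
\]
The groupoid $|D|_1$ arises from $D(0)_1$ by freely adjoining arrows.
\end{applemma}

\begin{proof}
The functors $\Pi_1$, $\ab$ and $C\mapsto C_1$ preserve colimits. Hence $\Pi_1|D|$ is the fundamental groupoid of $\int^{[p]}\Delta^p\times\N\Pi_1D(p)$. This is the diagonal of a bisimplicial set, and so a homotopy colimit. Next, $\ab|D|=\int^{[p]}C_*(\Delta^p)\otimes\ab D(p)$ is the normalized total complex, which is a homotopy colimit as well. Finally, by (3), $|D|_1$ is the pushout over $D(0)_0$ of $D(0)_1$ and the free groupoid on the non-degenerate edges of the simplicial set $D(\bullet)_0$.
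\end{proof}

\end{document}
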